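\documentclass[oneside]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rec}{Rec}

\begin{document}

\title[Linear recurrences and the definability of multiplication]{Definability of multiplication in Presburger arithmetic with linear recurrences}
\author{Claude}
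\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulz proved that Presburger arithmetic with finitely many sets of powers does not define multiplication. We replace the sets of powers by the ranges of arbitrary integer linear recurrence sequences, assuming only that no range contains an infinite arithmetic progression, and we determine exactly when multiplication is definable. It is undefinable in just two cases: when no repeated characteristic root is a root of unity, and when all the sequences are built from linear terms and the powers of a single Perron number. We also show that an effective criterion covering the remaining recurrences would compute the irrationality exponent of $\theta$ whenever $e^{2\pi i\theta}$ is algebraic.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the family of expansions of \textit{Presburger arithmetic}, $\cZ=(\Z,<,+)$, by ranges of linear recurrence sequences. By a \textit{recurrence} we mean a sequence $u:\N\to\Z^d$ that satisfies a linear recurrence relation with constant coefficients. Its \textit{roots} are the nonzero roots of its minimal polynomial, counted with multiplicity.

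The simplest such ranges are the sets of powers $a^\N$ with $a\in\Z_{>1}$. Hieronymi and Schulz \cite{HS} proved that two of these, in multiplicatively independent bases, already make the theory undecidable. Nevertheless, Schulz \cite[Theorem A]{Schulz} proved that $(\Z,<,+,a_1^\N,\dots,a_r^\N)$ never defines multiplication. Polynomial sequences are also recurrences, and they behave in the opposite way: by Putnam \cite{Putnam} and B\"uchi \cite{Buchi}, the range of a polynomial of degree at least two does define multiplication. We locate the boundary between these two behaviors. Recall that a \textit{Perron number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than $\beta$.

\begin{thmA}
Let $u^1,\dots,u^r$ be recurrences whose ranges $U_i\subseteq\Z^{d_i}$ contain no infinite arithmetic progression. Then $(\Z,<,+,U_1,\dots,U_r)$ does not define multiplication if and only if at least one of the following holds.
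\begin{enumerate}[(a)]
\item No repeated root of any $u^i$ is a root of unity.
\item There is a Perron number $\beta$ such that every root $\lambda$ of every $u^i$ is either a root of unity of multiplicity at most two, or a simple root with $\lambda^p$ conjugate to $\beta^q$ for some $p,q\geq1$.
\end{enumerate}
\end{thmA}

For subsets of $\Z$, the hypothesis just says that each $U_i$ has natural density zero. The recurrences may be degenerate and may have any number of dominant or repeated roots. Schulz's theorem is the case $u^i_n=a_i^n$ of (a).

To illustrate, write $F_n$ for the Fibonacci numbers. Multiplication remains undefinable when all the sets
\[
\{2^n+3^n\},\qquad \{n2^n\},\qquad \{\operatorname{Re}(2+i)^n\},\qquad \{F_n\}
\]
are added to $\cZ$ at once. It is also undefinable from $\{4^n+2^n+n\}$. But it is definable from any one of
\[
\{2^n+3^n+n\},\qquad \{n2^n+n\},\qquad \{\operatorname{Re}(2+i)^n+n\},
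\]
and from the pair $\{2^n+n\}$, $\{F_n\}$.

Both conditions of Theorem A have appeared before. Conant and Laskowski \cite{CL} showed that the unordered structure $(\Z,+,U)$ is superstable when $U\subseteq\Z$ is the range of a recurrence satisfying (a). Under (b) the theory is decidable by work of Sem\"enov \cite{Semenov}, so the sufficiency of (b) is essentially his. What is new here is the sufficiency of (a) and, above all, the assertion that multiplication is definable in every other case.

Two other recent papers are close to ours. Bell, Block Gorman and Schulz \cite{BBS} proved a dichotomy which, with \cite{Bes} and \cite{Schulz}, settles the corresponding question for automatic subsets of $\N$. Karimov, Nieuwveld and Ouaknine \cite{KNO} proved undecidability for the expansion by the nonnegative values of a nondegenerate recurrence with exactly two dominant roots, both simple. Undecidability does not determine whether multiplication is definable, and indeed their class contains both $\operatorname{Re}(2+i)^n$ and $\operatorname{Re}(2+i)^n+n$.

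We deduce Theorem A from three results. The first extends \cite[Theorem B]{Schulz} from sets of powers to recurrences, with a polylogarithmic bound. It rests on an inequality of Evertse \cite{Evertse}.

\begin{thmB}
Let $E\subseteq\Z$ be a finite union of finitely generated submonoids of $(\Z_{>0},\cdot)$ and ranges of recurrences satisfying (a). For every Presburger-definable $f:\Z^M\to\Z$ there is $A$ such that $|f(E^M)\cap[-X,X]|=O((\log X)^A)$.
\end{thmB}

The second result recovers the individual roots of a recurrence from its range. The difficulty is that the range does not record the order in which the terms appear. For an algebraic integer $\mu$, we identify $\Z[\mu]$ with $\Z^{\deg\mu}$ by any basis, so that its subsets may be called definable.

\begin{thmC}
Let $u$ be a recurrence whose range $U$ contains no infinite arithmetic progression. Let $\cM$ be an expansion of $(\Z,<,+,U)$ that does not define multiplication. The following hold for all sufficiently divisible $D$.
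\begin{enumerate}[(i)]
\item If $\lambda$ is a root of $u$ and $\mu=\lambda^D$, then $\cM$ defines $\mu^\N\subseteq\Z[\mu]$. If $\lambda$ is repeated, then $\cM$ defines $\{(\mu^n,n\mu^n):n\in\N\}$.
\item No root of unity has multiplicity above two. If one has multiplicity two, then $\cM$ defines the function $n\mapsto\lambda^{Dn}$ for some root $\lambda$ that is not a root of unity.
\end{enumerate}
\end{thmC}

The third result says that an exponential \textit{function} leaves very little room for further sets of powers. Call a nonzero algebraic integer \textit{reduced} if the numbers $\lambda/|\lambda|$, as $\lambda$ runs over its conjugates, generate a torsion-free group. Every sufficiently divisible power of a nonzero algebraic integer is reduced.

\begin{thmD}
Let $\alpha,\mu\neq1$ be reduced algebraic integers. Suppose that an expansion $\cM$ of $\cZ$ defines the function $n\mapsto\alpha^n$ and the set $\mu^\N$, but not multiplication. Then $\alpha$ and $\mu$ are conjugate to multiplicatively dependent Perron numbers, and $\cM$ does not define $\{(\mu^n,n\mu^n):n\in\N\}$.
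\end{thmD}

Theorem D comes from a combinatorial criterion for defining multiplication, Proposition \ref{coding}. The idea of reading arbitrary finite sets from a succession of very good approximations is taken from Hieronymi and Tychonievich \cite{HT} and from \cite{HS}, and it is developed further in \cite{KNO}.

Granting these three theorems, we can prove Theorem A at once. The first paragraph below is Schulz's argument, with our Theorem B in place of his.

\begin{proof}[Proof of Theorem A]
Let $\cM=(\Z,<,+,U_1,\dots,U_r)$. Suppose that (a) holds. Let $E$ be the union of $2^\N$ and the ranges of all coordinates of the $u^i$, so that $U_i\subseteq E^{d_i}$. By Theorem B and Schulz's dichotomy (Proposition \ref{schulz}), every definable subset of $\Z$ has density zero or contains arbitrarily long progressions with one fixed difference $N$. The squarefree integers have positive density. They contain no such progressions, because for a prime $p\nmid N$, any $p^2$ consecutive terms include a multiple of $p^2$. So $\cM$ does not define the squarefree integers, and hence does not define multiplication.

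If (b) holds, then $\cM$ has a decidable theory by Lemma \ref{caseb}, so again it does not define multiplication.

Conversely, suppose that $\cM$ does not define multiplication and that (a) fails. Fix a sufficiently divisible $D$. By Theorem C(ii), all roots of unity have multiplicity at most two, and $\cM$ defines $n\mapsto\alpha^n$ for some reduced $\alpha\neq1$. By Theorem D with $\mu=\alpha$, the number $\alpha$ has a Perron conjugate $\beta$, which is unique. Now let $\lambda$ be a root of some $u^i$ that is not a root of unity. By Theorem C(i), we may apply Theorem D to $\mu=\lambda^D$. It shows that $\lambda$ is simple and that a positive power of $\lambda$ is conjugate to a positive power of $\beta$. Thus (b) holds.
\end{proof}

Theorems B, C and D are proved in Sections 3, 4 and 5. Section 6 extends the classification to multiplicative monoids and to many recurrences whose ranges contain arithmetic progressions, including all matrix orbits and all graphs of recurrences. We do not classify the recurrences that remain. Proposition \ref{obstruction} exhibits a Diophantine problem that any such classification would have to solve.

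\section{Preliminaries}

We let $\N=\{0,1,\dots\}$. The letter $\cM$ always denotes an expansion of $\cZ$, and ``definable'' means definable in $\cM$. A free abelian group of finite rank is identified with some $\Z^d$, and $\|\cdot\|$ is the maximum norm. Additive maps between such groups are Presburger-definable. We write $x\asymp y$ if $x/y$ lies between two positive constants. A subset of $\N$ is \textit{syndetic} if it is infinite and has bounded gaps.

The following form of Putnam's argument \cite{Putnam} lets us define multiplication from finite pieces of data.

\begin{lem}\label{squares}
If one definable family of subsets of $\Z$ includes $\{0,1,4,\dots,N^2\}$ for every $N$, then $\cM$ defines multiplication.
\end{lem}
\begin{proof}
Consider the members of the family that are bounded subsets of $\N$, contain $0$ and $1$, and have each gap exceeding the previous gap by $2$. Their union is definable and is the set of squares. For $x\in\N$, the number $x^2$ is the square whose distance to the next square is $2x+1$. Finally, $2xy=(x+y)^2-x^2-y^2$.
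\end{proof}

The minimal polynomial of a recurrence $u$ is monic over $\Z$, by Fatou's lemma. For large $n$ we have $u_n=\sum_\lambda P_\lambda(n)\lambda^n$. Here $\lambda$ runs over the roots, and $P_\lambda$ is a vector of polynomials with algebraic coefficients whose degree is one less than the multiplicity of $\lambda$.

\begin{defn}
A finite set $\Lambda$ of nonzero algebraic integers is \textit{reduced} if it is closed under conjugation and the numbers $\lambda/|\lambda|$, for $\lambda\in\Lambda$, generate a torsion-free group. A sequence $w:\N\to\Q^d$ is \textit{reduced} if $w_n=\sum_{\lambda\in\Lambda}P_\lambda(n)\lambda^n$ for all $n$, with $\Lambda$ reduced. It is \textit{exponential} if it is reduced and has a root other than $1$.
\end{defn}

A reduced set generates a torsion-free group, and its real members are positive. A reduced sequence is either polynomial or exponential. In the second case it has a root of modulus greater than $1$, by Kronecker's theorem.

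Given a recurrence $u$, the set of $D$-th powers of its roots is reduced for all sufficiently divisible $D$. Fix such a $D$ and a large $n_0$. The \textit{pieces} of $u$ are the sequences $n\mapsto u_{Dn+j}$ for $n_0\leq j<n_0+D$. They are reduced, and their ranges cover that of $u$ up to a finite set.

\begin{lem}\label{pieces}
If $\lambda$ is a root of $u$ of multiplicity $e$, then $\lambda^D$ has multiplicity at least $e$ in some piece.
\end{lem}
\begin{proof}
Let $F$ be the least common multiple of the minimal polynomials of the pieces. Then $X^{n_0}F(X^D)$ annihilates $u$. The multiplicity of $\lambda$ in this polynomial equals that of $\lambda^D$ in $F$.
\end{proof}

We next record three known results. The first is the Skolem--Mahler--Lech theorem.

\begin{prop}[\cite{Lech}]\label{sml}
Let $\Lambda$ be reduced and let $P_\lambda\in\C[X]$ for $\lambda\in\Lambda$. If $\sum_\lambda P_\lambda(n)\lambda^n=0$ for infinitely many $n\in\N$, then every $P_\lambda$ is zero.
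\end{prop}

The second is Schulz's adaptation of a theorem of Friedman and Miller \cite{FM}.

\begin{prop}[{\cite[Theorem C]{Schulz}}]\label{schulz}
Let $E\subseteq\Z$ be infinite, and suppose that $f(E^M)$ has natural density zero for every $M$ and every Presburger-definable $f:\Z^M\to\Z$. Expand $\cZ$ by all subsets of all Cartesian powers of $E$. Then every definable subset of $\Z$ has density zero or contains arbitrarily long arithmetic progressions with one fixed positive difference.
\end{prop}

The third concerns functions that are \textit{effectively compatible with addition}.

\begin{prop}[\cite{Semenov}]\label{semenov}
Let $f:\N\to\N$ be computable, increasing, and eventually periodic modulo every positive integer. Suppose that every integer linear combination $A$ of shifts of $f$ either is bounded or satisfies $\pm A(n+\Delta)\geq f(n)$ for a fixed sign, a fixed $\Delta$, and all $n$. Suppose also that the periods, preperiods, alternatives and constants involved can be computed. Then the theory of $(\N,+,f)$ is decidable.
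\end{prop}

\begin{lem}\label{caseb}
If $u^1,\dots,u^r$ satisfy (b), then $(\Z,<,+,U_1,\dots,U_r)$ has a decidable theory.
\end{lem}
\begin{proof}
Let $f(n)=\Tr(\beta^{n+n_1})$, with $n_1$ so large that $f$ is positive and increasing. A linear combination of shifts of $f$ has the form $\Tr(c\beta^n)$ with $c\in\Q(\beta)$. It is zero if $c=0$, and otherwise it is asymptotic to $c\beta^n$ with an explicit error term. So Proposition \ref{semenov} applies to $f$. The trace form is nondegenerate, so $f$ defines $n\mapsto\beta^n\in\Z[\beta]$.

Choose $D$ so that the $D$-th power of every root is $1$ or a conjugate of a positive power of $\beta$. Each coordinate of each piece is then a rational linear combination of $1$, $n$, and the coordinates of finitely many sequences $\beta^{jn}$. Hence every $U_i$ is definable from $f$.
\end{proof}

\section{A Sparseness Result on Linear Recurrences}

Our Diophantine input is the following consequence of the subspace theorem. Absolute values on a number field are normalized to satisfy the product formula. We call a sum \textit{irredundant} if none of its nonempty subsums vanishes.

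\begin{prop}[{\cite[Theorem 2]{Evertse}}]\label{evertse}
Let $K$ be a number field, let $S$ be a finite set of places that includes the archimedean ones, and let $v\in S$, $s\geq1$ and $\varepsilon>0$. There is $C>0$ such that every irredundant sum $x_1+\dots+x_s$ of algebraic integers of $K$ satisfies
\[
|x_1+\dots+x_s|_v\prod_{i=1}^s\prod_{w\in S}|x_i|_w\ \geq\ C\,H^{-\varepsilon}\max_i|x_i|_v,
\]
where $H$ is the largest modulus of a conjugate of any $x_i$.
\end{prop}

By a \textit{term} we mean a function $t(\mathbf n)=P(\mathbf n)\lambda_1^{n_1}\cdots\lambda_k^{n_k}$ on $\N^k$, where $P$ is a polynomial over $K$ and the $\lambda_j$ are nonzero algebraic integers of $K$.

\begin{lem}\label{nocancel}
Given terms $t_1,\dots,t_s$, a place $v$ and $\varepsilon>0$, there is $C>0$ such that
\[
|t_1(\mathbf n)+\dots+t_s(\mathbf n)|_v\geq Ce^{-\varepsilon\|\mathbf n\|}\max_i|t_i(\mathbf n)|_v
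\]
whenever the sum is irredundant.
\end{lem}
\begin{proof}
Clear denominators, and take $S$ so large that all the bases $\lambda_j$ are $S$-units. Then the double product in Proposition \ref{evertse} is bounded by a polynomial in $\|\mathbf n\|$, while $\log H=O(1+\|\mathbf n\|)$. Apply the proposition with a sufficiently small multiple of $\varepsilon$.
\end{proof}

Since $\varepsilon$ is arbitrary, the normalization of $|\cdot|_v$ does not matter in this lemma.

\begin{lem}\label{growth}
If $w$ is exponential and $\sigma>1$ is the largest modulus of a root of $w$, then $\log\|w_n\|=n\log\sigma+o(n)$.
\end{lem}
\begin{proof}
The upper bound is clear. For the lower bound, take a coordinate of $w$ in which a root of modulus $\sigma$ occurs. By Proposition \ref{sml}, its expression $\sum P_\lambda(n)\lambda^n$, with the zero polynomials omitted, is irredundant for large $n$. Apply Lemma \ref{nocancel}.
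\end{proof}

\begin{proof}[Proof of Theorem B]
Presburger functions are piecewise affine with rational coefficients \cite{Cluckers}. In a recurrence satisfying (a), the roots of unity contribute a periodic rational sequence. Therefore $f(E^M)$ is covered by finitely many sets, each consisting of the integers of the form
\[
y=b+t_1(\mathbf n_1)+\dots+t_s(\mathbf n_s).
\]
Here $b\in\Q$ and the terms are fixed, and each term has its own variables. Each term is either $P(n)\lambda^n$ with $\lambda$ not a root of unity, or $c\,g_1^{n_1}\cdots g_k^{n_k}$ with $c\in\Q$ and $g_j\in\Z_{>1}$.

Fix one such set and a member $y\neq b$. After discarding vanishing subsums, $y-b$ is an irredundant sum of some of the terms. Let $N$ be the largest value of a variable in the terms that remain. By Kronecker's theorem, the term containing this variable has a conjugate of modulus at least $C_1e^{\delta N}$, where $C_1,\delta>0$ do not depend on $y$. Apply Lemma \ref{nocancel} at the corresponding archimedean place, with $\varepsilon=\delta/2$. Since $y-b$ is rational, we obtain $|y-b|\geq C_2e^{\delta N/2}$.

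Thus $|y|\leq X$ forces $N=O(\log X)$. There are finitely many choices for the set of remaining terms, and $O(\log X)$ choices for each of their variables.
\end{proof}

\section{Recovering a Recurrence from Its Range}

We now turn to Theorem C. The range of a recurrence is a union of ranges of pieces, and only the union is given to us. We treat polynomial pieces first, by extending B\"uchi's theorem to unions. We write $\Delta P(t)=P(t+1)-P(t)$.

\begin{lem}\label{poly}
Let $V=P_1(\N)\cup\dots\cup P_r(\N)\cup V_0\subseteq\Z$, where $r\geq1$, each $P_i$ is a polynomial of degree at least two, and $|V_0\cap[-X,X]|=O(\log X)$. If $\cM$ defines $V$, then it defines multiplication.
\end{lem}
\begin{proof}
We may assume that $P_1$ has the least degree $d$ and, replacing $V$ by $-V$ if necessary, a positive leading coefficient. Move into $V_0$ the ranges of the polynomials with larger degree or negative leading coefficient. Now $|V_0\cap[0,X]|=o(X^{1/d})$, and each $P_i$ has leading term $(\alpha_it)^d$ with $\alpha_i>0$. Let $L=rd$ and $c=\Delta^dP_1\in\Z_{>0}$.

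Fix $T\in\N$. There are arbitrarily large $n$ for which $V_0$ misses the interval $[P_1(n-T),P_1(n+T+L)]$. For such an $n$, call $(x_0,\dots,x_L)\in V^{L+1}$ \textit{admissible} if:
\begin{itemize}
\item its entries lie in that interval;
\item its first differences lie in $[\Delta P_1(n-T),\Delta P_1(n+T+L)]$;
\item its $d$-th differences all equal $c$.
\end{itemize}
One formula with four parameters expresses admissibility for all $T$ and $n$.

An admissible tuple has the form $x_j=Q(j)$ for a polynomial $Q$ of degree $d$. By the pigeonhole principle there are $i$ and $d+1$ indices $j$ with $x_j=P_i(m_j)$ and $m_j\in\N$. As $n\to\infty$ we have $m_j\sim n\alpha_1/\alpha_i$, uniformly over admissible tuples. For two of these indices $j\neq j'$, admissibility and the mean value theorem give
\[
(j-j')\,d\alpha_1^dn^{d-1}\sim x_j-x_{j'}\sim(m_j-m_{j'})\,d\alpha_i\alpha_1^{d-1}n^{d-1}.
\]
So the integer $m_j-m_{j'}$ is within $o(1)$ of $(j-j')\alpha_1/\alpha_i$. The latter takes finitely many values, so the two are equal once $n$ is large. Fix such an $n$. Then $Q(t)$ agrees at $d+1$ points, and hence everywhere, with $P_i(\alpha_1(t+t_0)/\alpha_i)$ for some real $t_0$.

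Consequently $q=\Delta^{d-2}Q$ is obtained by translating the variable in one of $r$ fixed quadratics with second difference $c$. Put $z=q(0)$ and $y=\Delta q(0)$; these are fixed integer linear forms in the tuple. The function $2cq-(\Delta q)^2+c\Delta q$ is constant, as one checks by expanding. Hence
\[
|2cz-y^2+cy|\leq e
\]
for a constant $e$ that does not depend on $T$, $n$ or the tuple.

Fix a positive integer $B$ with $c^2B^2>4e$, and take $T=BN$. The tuples $(P_1(n+k+j))_j$ with $|k|\leq T$ are admissible and have $y=y_0+ck$, for a suitable $y_0$. Let $0\leq t\leq N$, and let $z_-,z_0,z_+$ come from any admissible tuples with $y$ equal to $y_0-cBt$, $y_0$, $y_0+cBt$. Then
\[
|2c(z_++z_--2z_0)-2c^2B^2t^2|\leq4e,
\]
so $t^2$ is the integer nearest to $(z_++z_--2z_0)/(cB^2)$. This defines $\{0,1,4,\dots,N^2\}$ uniformly, and Lemma \ref{squares} applies.
\end{proof}

For exponential pieces it is convenient to pass to an ultrapower by a nonprincipal ultrafilter on $\N$. We write ${}^*W$ for the ultrapower of a set $W$. We will use countable saturation: a countable family of such sets with the finite intersection property has a common element. For nonstandard numbers, $x\asymp y$ means that $x/y$ lies between two standard positive reals, and $x\sim y$ means that $x/y-1$ is infinitesimal.

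The next lemma is a weak form of a theorem of Laurent \cite{Laurent}.

\begin{lem}\label{split}
Let $\Lambda$ be reduced, let the $P_{j\lambda}$ be standard polynomials with algebraic coefficients, and let $n_1\sim\dots\sim n_k$ be infinite elements of ${}^*\N$. If $\sum_{\lambda\in\Lambda}\sum_jP_{j\lambda}(n_j)\lambda^{n_j}=0$, then $\sum_jP_{j\lambda}(n_j)\lambda^{n_j}=0$ for each $\lambda$.
\end{lem}
\begin{proof}
Partition the nonzero summands into minimal vanishing subsums. It suffices to show that two summands $x,x'$ of one such subsum have the same base. Call their bases $\lambda,\lambda'$, and fix a place $v$ of a number field containing all the data.

The summands other than $x$ form an irredundant sum equal to $-x$. So Lemma \ref{nocancel} gives $|x|_v\geq e^{-\varepsilon n_1}|x'|_v$ for every standard $\varepsilon>0$. Liouville's inequality gives $\log|P(n)|_v=O(\log n)$ for $P\neq0$ and large $n$. Taking logarithms and dividing by $n_1$, we find $|\lambda|_v\geq|\lambda'|_v$. By symmetry, $|\lambda/\lambda'|_v=1$ for all $v$. Thus $\lambda/\lambda'$ is a root of unity, and so $\lambda=\lambda'$.
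\end{proof}

We also need a theorem of Chevalley.

\begin{prop}[{\cite[Th\'eor\`eme 1]{Chevalley}}]\label{chevalley}
Let $H$ be a finitely generated subgroup of the multiplicative group of a number field, and let $m,b\geq1$. There is a positive integer $q$, prime to $b$, such that every element of $H$ congruent to $1$ modulo $q$ is an $m$-th power in $H$.
\end{prop}

\begin{prop}\label{orbit}
Let $V\subseteq\Z$ be a definable set contained in the union of the ranges of finitely many exponential sequences. Let $u:\N\to\Z$ be exponential, and suppose that $\{n:u_n\in V\}$ is syndetic. Let $\chi$ be the minimal polynomial of $u$, let $R=\Z[X]/(\chi)$, and let $\xi\in R$ be the class of $X$. Then $\xi^\N$ is definable.
\end{prop}

We prove this in three claims. We may assume that $\cM=(\Z,<,+,V)$, so that there are only countably many definable sets. Let $d=\deg\chi$ and $R_\Q=R\otimes\Q$, and note that $\xi$ is invertible in $R_\Q$. Let $\phi:R_\Q\to\Q$ be the linear map with $\phi(\xi^n)=u_n$. The pairing $(a,b)\mapsto\phi(ab)$ is nondegenerate, because $\chi$ is minimal.

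Let $\Omega$ be the set of nonstandard $a\in{}^*R$ that lie in ${}^*W$ for every definable $W\supseteq\xi^\N$. An element of $\Omega$ has every definable property that $\xi^n$ has for all large $n$. Also $\xi\Omega\subseteq\Omega$. Our aim is to show that $\Omega\subseteq{}^*(\xi^\N)$.

\begin{clm}\label{claim1}
Every $a\in\Omega$ equals $w_n$ for some standard exponential sequence $w:\N\to R_\Q$ and some infinite $n$.
\end{clm}
\begin{proof}
We begin with two consequences of Proposition \ref{sml}. First, any infinite set of powers of $\xi$ spans $R_\Q$. Second, if $\psi:R_\Q\to{}^*\C$ is $\Q$-linear and nonzero, then
\begin{equation}\label{comparable}
|\psi(\xi^m)|\asymp\max_{0\leq j<d}|\psi(\xi^j)|\quad\text{for all but finitely many }m\in\N.
\end{equation}
Indeed, after dividing $\psi(\xi^m)$ by this maximum and taking standard parts, we have a nonzero complex sequence annihilated by $\chi$.

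Put $x_m=\phi(\xi^ma)$ for $m\in\N$. By \eqref{comparable} and nondegeneracy, $|x_m|\asymp\|a\|$ for almost all $m$. For some $B$, any $B$ consecutive terms of $u$ include an element of $V$. Hence any $B$ consecutive $x_m$ include an element of ${}^*V$. We can therefore find an infinite $J\subseteq\N$ and one exponential sequence $v$ such that $x_m=v_{n_m}$ and $|x_m|\asymp\|a\|$ for all $m\in J$. The $n_m$ are infinite, and Lemma \ref{growth} gives $n_m\sim n_{m'}$.

Choose a nonzero summand $P(n)\mu^n$ of $v_n$ with $|\mu|>1$, and put $y_m=P(n_m)\mu^{n_m}$. Every rational linear relation among the $\xi^m$ with $m\in J$ holds among the $x_m$. By Lemma \ref{split}, it also holds among the $y_m$. So $\xi^m\mapsto y_m$ extends to a linear map $R_\Q\to{}^*\C$. By \eqref{comparable}, after removing finitely many elements from $J$ we have $|y_m|\asymp|y_{m'}|$ for all $m,m'\in J$. Since $|P(n_m)|\sim|P(n_{m'})|$, all differences $n_m-n_{m'}$ are then finite.

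Choose $m_1,\dots,m_d\in J$ such that the $\xi^{m_j}$ form a basis of $R_\Q$. Write $n_{m_j}=n+k_j$ with $k_j\in\N$. For $t\in\N$, let $w_t\in R_\Q$ be the unique solution of the equations $\phi(\xi^{m_j}w_t)=v_{t+k_j}$, $1\leq j\leq d$. Then $w$ is exponential and $a=w_n$.
\end{proof}

\begin{clm}\label{claim2}
Every $a\in\Omega$ equals $c\,\xi^t$ for some $c\in R_\Q$ and some infinite $t\in{}^*\N$.
\end{clm}
\begin{proof}
There are countably many exponential sequences in $R_\Q$. By saturation, finitely many of them suffice in Claim \ref{claim1} for all of $\Omega$. So two of the elements $a,\xi a,\xi^2a,\dots$ come from the same $w$. Say
\[
a'=\xi^ma=w_n,\qquad \xi^qa'=w_{n'},\qquad q\geq1.
\]
These have comparable norms, so $n\sim n'$ by Lemma \ref{growth}. Choose a nonzero summand $P(t)\mu^t$ of $w_t$ with $|\mu|>1$. Lemma \ref{split}, applied in each coordinate, gives $\xi^qP(n)\mu^n=P(n')\mu^{n'}$. Comparing norms, we see that $k=n'-n$ is finite. The identity $w_{t+k}=\xi^qw_t$ thus holds for an infinite $t$, and so for infinitely many standard $t$. By Proposition \ref{sml}, it holds whenever both sides are defined.

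We check that $k>0$. By the Jordan form, every nonzero orbit of an invertible linear map has norm $\asymp t^e\rho^t$ at time $t\geq1$, for some $e\in\N$ and $\rho>0$. For the orbit $(\xi^t)_t$ we have $\rho>1$. So there is $C$ with $\|\xi^{t-j}\|\leq C\rho^{-j}\|\xi^t\|$ whenever $t>j\geq 0$. Replacing $C\rho^{-j}$ by a slightly larger rational number makes this a definable property of $\xi^t$. Hence
\begin{equation}\label{backward}
\|\xi^{-j}a'\|\leq 2C\rho^{-j}\|a'\|\qquad(j\in\N).
\end{equation}
If $k=0$, then $\xi^{-qj}a'=a'$ for all $j$, contrary to \eqref{backward}. If $k<0$, write $n=n_0+|k|s$ with $n_0$ standard, so that $a'=\xi^{-qs}w_{n_0}$. Since $a'$ is nonstandard, the orbit of $w_{n_0}$ under $\xi^{-q}$ is unbounded. Its norm is therefore $\asymp t^{e'}\sigma^t$ with $\sigma\geq1$. This gives $\|\xi^{-qj}a'\|\geq C'\|a'\|$ for one standard $C'>0$ and all $j\in\N$, again contrary to \eqref{backward}.

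So $k>0$. Writing $n=n_0+ks$ with $n_0$ standard, we get $a=(\xi^{-m}w_{n_0})\,\xi^{qs}$.
\end{proof}

\begin{clm}\label{claim3}
In Claim \ref{claim2}, we have $c\in\xi^\Z$.
\end{clm}
\begin{proof}
Each maximal ideal of $R_\Q$ is a rational subspace disjoint from $\xi^\N$. So $a$ avoids all of them, and $c$ is invertible. Choose $b\geq1$ such that $c$ and $\xi$ are units of $R[1/b]$. For $q$ prime to $b$, the set $\xi^\N+qR$ is definable, so $a$ is congruent modulo $q$ to a standard power of $\xi$. So is $\xi^t$. Hence
\begin{equation}\label{local}
\text{for each $q$ prime to $b$ there is $k\in\Z$ with }c\equiv\xi^k\pmod{qR[1/b]}.
\end{equation}
Let $\pi$ be evaluation at the $h$ distinct roots of $\chi$. Let $H$ be the group generated by the coordinates of $\pi(c)$ and $\pi(\xi)$. For each $m$, let $q_m$ be the modulus given by Proposition \ref{chevalley}. By \eqref{local} with $q=q_m$, the class of $\pi(c)$ in $(H\times\dots\times H)/\pi(\xi)^\Z$, with $h$ factors, is an $m$-th power. This holds for every $m$ and the group is finitely generated, so the class is trivial. After multiplying $c$ by a power of $\xi$, we may assume that $\pi(c)=1$.

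It remains to show that $c=1$. Fix $q$ prime to $b$, and let $o$ be the order of $\xi$ modulo $q$. Choose a root $\lambda\neq1$ of $\chi$. It has infinite order, so some homomorphism $H\to\Z$ sends it to a positive integer $e$. Put $m=eo$, and use \eqref{local} to write $c\equiv\xi^k$ modulo $qq_m$. Then $\lambda^k\equiv1$ modulo $q_m$, so $\lambda^k$ is an $m$-th power in $H$, and so $o\mid k$. Thus $c\equiv1$ modulo $q$. Since $q$ can be arbitrarily large, $c=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbit}]
The claims show that $\Omega\subseteq{}^*(\xi^\N)$. By saturation, some definable $W\supseteq\xi^\N$ has $W\setminus\xi^\N$ finite.
\end{proof}

\begin{proof}[Proof of Theorem C]
Split $u$ into pieces with modulus $D$. Choose an additive map $\psi:\Z^d\to\Z$ that does not kill the leading coefficient of any nonzero $P_\lambda$ in any piece. Then each piece $v$ has the same minimal polynomial as $\psi\circ v$. Let $V$ be the union of the ranges of the nonconstant sequences $\psi\circ v$. It differs from $\psi(U)$ by a finite set, so it is definable.

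No piece is a polynomial of degree one, since $U$ contains no infinite progression. By Lemmas \ref{growth} and \ref{poly}, no piece is a polynomial of higher degree. So every nonconstant piece is exponential, and Proposition \ref{orbit} defines $\xi^\N\subseteq\Z[X]/(\chi)$ for its minimal polynomial $\chi$.

Part (i) is trivial if $\mu=1$. Otherwise take the piece given by Lemma \ref{pieces}. The additive map $F(\xi)\mapsto F(\mu)$ sends $\xi^n$ to $\mu^n$. If $\lambda$ is repeated, then $F(\xi)\mapsto\mu F'(\mu)$ is also well defined, and it sends $\xi^n$ to $n\mu^n$.

For (ii), suppose that a root of unity has multiplicity $e\geq2$. Then $1$ has multiplicity at least $e$ in some piece. This piece is nonconstant, so it has a root $\lambda^D\neq1$. The map $F(\xi)\mapsto(F'(1),F(\lambda^D))$ sends $\xi^\N$ onto the graph of $n\mapsto\lambda^{Dn}$. If $e\geq3$, then $F(\xi)\mapsto F''(1)+F'(1)$ sends $\xi^\N$ onto the squares, which Lemma \ref{squares} rules out.
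\end{proof}

\section{A Dichotomy for Expansions by an Exponential Function}

In this section, $I\subseteq\Z^d$ is a definable set with a definable order isomorphic to $(\N,<)$. We name the elements of $I$ by their positions $0,1,2,\dots$. Addition of positions is \textit{not} assumed to be definable.

Our criterion for defining multiplication applies to functions on $I$ whose large values are isolated but occur regularly. The model example is the $2$-adic valuation on the positive integers.

\begin{prop}\label{coding}
Let $\kappa:I\to\Z$ be definable, and assume the following.
\begin{enumerate}
\item For each $T$ there is $K(T)$ such that any two distinct positions at which $\kappa\geq K(T)$ are more than $T$ apart.
\item There are integers $C\geq1$ and $k_0$ such that $\{n:k\leq\kappa(n)<k+C\}$ is syndetic for every $k\geq k_0$.
\end{enumerate}
Then $\cM$ defines multiplication.
\end{prop}
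\begin{proof}
For $a\leq b$ in $I$, let
\[
\Rec(a,b)=\Big\{\max_{a\leq m\leq n}\kappa(m):a\leq n\leq b\Big\}
\]
be the set of record values of $\kappa$. For $c\in I$, let $\nu(c,k)$ be the first $n\geq c$ with $\kappa(n)\geq k$. The sets
\[
S(a,b,c)=\left\{\left\lfloor\frac{\kappa(\nu(c,k))-k}{C}\right\rfloor:k\in\Rec(a,b)\right\}
\]
form a definable family. By Lemma \ref{squares}, it suffices to show that every nonempty finite set $\{s_1,\dots,s_r\}\subseteq\N$ belongs to it.

For $k\geq k_0$, choose $T(k)$ such that any $T(k)$ consecutive positions include one with $k\leq\kappa(n)<k+C$. We take $T(k)$ nondecreasing in $k$. Put $t_1=k_0$, and for $1\leq i\leq r$ define
\begin{gather*}
h_i=\max\{t_i,K(T(t_i))\},\qquad T_i=T(h_i+Cs_i),\\
t_{i+1}=1+\max\{h_i,K(T_1+\dots+T_i)\}.
\end{gather*}

We first find a widely spaced set of records. Choose a very large position $p_{r+1}$ with $\kappa(p_{r+1})\geq t_{r+1}$. For $i=r,\dots,1$, let $p_i$ be the last position before $p_{i+1}$ at which $\kappa\geq t_i$, and put $k_i=\kappa(p_i)$. We have $p_{i+1}-p_i\leq T(t_i)$ and $\kappa(p_{i+1})>h_i$. So (1) gives
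\[
t_i\leq k_i<h_i<t_{i+1}.
\]
Strictly between $p_i$ and $p_{i+1}$ we have $\kappa<t_i$. Therefore $\Rec(p_1,p_r)=\{k_1,\dots,k_r\}$.

Next we arrange for these levels to be exceeded by prescribed amounts. Starting from a very large $n_r$ and working downward, choose positions with
\[
k_i+Cs_i\leq\kappa(n_i)<k_i+Cs_i+C,\qquad 0<n_{i+1}-n_i\leq T_i.
\]
This is possible by the choice of $T_i$. For $i\geq2$ we have $n_i-n_1\leq T_1+\dots+T_{i-1}$ and $k_i\geq K(T_1+\dots+T_{i-1})$. By (1), no position in $[n_1,n_i)$ has $\kappa\geq k_i$. Hence $\nu(n_1,k_i)=n_i$ for all $i$, and $S(p_1,p_r,n_1)=\{s_1,\dots,s_r\}$.
\end{proof}

Rotations of tori supply such functions. Below, an expression inside a logarithm is always understood to be positive.

\begin{lem}\label{torus}
Let $\T$ be a torus of positive dimension, let $\theta\in\T$ generate a dense subgroup, and let $G:\T\to[0,\infty)$ be continuous. Assume either that $G$ has exactly one zero, or that $G=|g|$ for a real trigonometric polynomial $g$ that takes both signs. If a definable $\kappa:I\to\Z$ satisfies
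\[
\kappa(n)=-\log_\rho\big(G(n\theta)+o(1)\big)+O(1)
\]
for some $\rho>1$, then $\cM$ defines multiplication.
\end{lem}
\begin{proof}
We first prove the conclusion for any continuous $G\geq0$ whose zero set $Z$ is nonempty and disjoint from $Z-q\theta$ for all $q\geq1$. This covers the case of a single zero.

For each $q\geq1$, the function $\max\{G(x),G(x+q\theta)\}$ has a positive minimum. So $\min\{\kappa(n),\kappa(n+q)\}$ is bounded above, which gives condition (1) of Proposition \ref{coding}. Since $\T$ is connected, $G$ takes all small positive values. So for large $k$, the open set $\{x:\rho^{-k-1}<G(x)<\rho^{-k}\}$ is nonempty, and $n\theta$ lies in it for a syndetic set of $n$. For all large $n$ in that set, $|\kappa(n)-k|$ is bounded independently of $k$. This gives condition (2).

Now let $G=|g|$. For finite nonempty $J\subseteq\N$, let $Z_J$ be the set of $x$ with $g(x+m\theta)=0$ for all $m\in J$. The set $Z_{\{0\}}$ is nonempty. The ring of trigonometric polynomials is Noetherian, so we may choose $Z_J$ minimal among the nonempty sets of this form.

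Suppose that $Z_J$ meets $Z_J-q\theta$ for some $q\geq1$. The intersection is $Z_{J\cup(J+q)}$, so by minimality it equals $Z_J$. Then $Z_J+q\theta\subseteq Z_J$. The positive multiples of $q\theta$ are dense, so $Z_J=\T$ and $g=0$, a contradiction. The first part of the proof therefore applies to $\max_{m\in J}|g(x+m\theta)|$ and the definable function $\min_{m\in J}\kappa(n+m)$.
\end{proof}

We will use the case of a single zero for the functions
\[
G_\gamma(x)=\min_{k\in\Z}|1-\gamma^{k-x}|\qquad(\gamma>1)
\]
on $\R/\Z$. The other case gives the next lemma.

\begin{lem}\label{oscillate}
Let $\mu$ be a reduced algebraic integer, and let $\Sigma$ be a set of embeddings $\Q(\mu)\to\C$ that is closed under complex conjugation. Suppose that $\sigma=\max_{\tau\in\Sigma}|\tau\mu|$ is attained at least twice. Put $s_c(n)=\sum_{\tau\in\Sigma}\tau(c\mu^n)$, and let $\rho>1$. If for every nonzero $c\in\Z[\mu]$ there is a definable $L_c:I\to\Z$ with
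\[
L_c(n)=\log_\rho\big(|s_c(n)|+o(\sigma^n)\big)+O(1),
\]
then $\cM$ defines multiplication.
\end{lem}
\begin{proof}
Let $\Sigma_0$ consist of the $\tau\in\Sigma$ with $|\tau\mu|=\sigma$. Let $\T$ be the closed multiplicative group generated by $\theta=(\tau\mu/\sigma)_{\tau\in\Sigma_0}$. Its character group is isomorphic to the group generated by the coordinates of $\theta$. That group is torsion-free, so $\T$ is a torus. We have
\[
s_c(n)=\sigma^n\big(g_c(\theta^n)+o(1)\big),\qquad g_c(x)=\sum_{\tau\in\Sigma_0}\tau(c)x_\tau,
\]
and $g_c$ is real on $\T$. By the Vandermonde determinant, the functions $g_{\mu^j}$ with $0\leq j<\deg\mu$ have no common zero. Hence $L=\max_jL_{\mu^j}$ satisfies $L(n)=n\log_\rho\sigma+O(1)$.

The real conjugates of $\mu$ are positive, so some $\tau\in\Sigma_0$ is not real. The coordinate $x_\tau$ then maps $\T$ onto the unit circle. Since $\Q(\mu)$ is dense in $\Q(\mu)\otimes\R$, we can choose $c\in\Q(\mu)$ close to $1$ under $\tau$ and $\bar\tau$, and close to $0$ under all other embeddings. Then $g_c$ is uniformly close to $2\operatorname{Re}x_\tau$, so it takes both signs. Multiply $c$ by a positive integer to bring it into $\Z[\mu]$, and apply Lemma \ref{torus} to $\kappa=L-L_c$.
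\end{proof}

The logarithms needed in these lemmas come from the exponential function. Suppose that $n\mapsto\alpha^n$ is definable and that the largest modulus $\rho$ of a conjugate of $\alpha$ exceeds $1$. Then $\|\alpha^n\|\asymp\rho^n$, so we have a definable function on $\Z$,
\begin{equation}\label{log}
\ell(x)=\min\{n\in\N:\|\alpha^n\|\geq|x|\}=\log_\rho(1+|x|)+O(1).
\end{equation}

Repeated roots need a further idea. We evaluate $n\beta^n$ at $n=\Tr(\beta^m)$, which allows us to measure the contribution of the \textit{other} conjugates of $\beta$ to this trace, even when it is far smaller than $1$.

\begin{lem}\label{repeated}
Let $\beta$ be a reduced Perron number. If $\cM$ defines the functions $n\mapsto\beta^n$ and $n\mapsto n\beta^n$, then it defines multiplication.
\end{lem}
\begin{proof}
Let $\ell$ be as in \eqref{log}, with $\alpha=\rho=\beta$. Let $\Sigma$ be the set of embeddings of $\Q(\beta)$ other than the identity. When $\Sigma\neq\varnothing$, define $\sigma<\beta$ and $s_c$ as in Lemma \ref{oscillate}. We first make an estimate in that situation.

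Suppose that $n\asymp\beta^m$, that all conjugates of $z\in\Q(\beta)\subseteq\R$ have modulus at most $e^{O(m)}$, and that $z\beta^n\in\Z[\beta]$. The norm on $\Z[\beta]$ is comparable to the sum of the moduli of the conjugates. So $1+\|z\beta^n\|\asymp\beta^n(|z|+\delta)$, where
\[
0<\delta=\beta^{-n}\Big(1+\sum_{\tau\in\Sigma}|\tau(z\beta^n)|\Big)\leq e^{O(m)}\big(\max\{1,\sigma\}/\beta\big)^n=o(\sigma^m).
\]
Hence, uniformly in such $z$,
\begin{equation}\label{magnify}
\ell(\|z\beta^n\|)-n=\log_\beta\big(|z|+o(\sigma^m)\big)+O(1).
\end{equation}
For positive $c\in\Z[\beta]$ and large $m$, take $n=\Tr(c\beta^m)$ and $z=n-c\beta^m=s_c(m)$. Then $z\beta^n=n\beta^n-c\beta^{n+m}$ is a definable function of $m$. So \eqref{magnify} gives a definable function $L_c$ on $\N$ of the form required in Lemma \ref{oscillate}. We put $L_{-c}=L_c$. There are now three cases.

\smallskip
\textit{Case 1: $\Sigma\neq\varnothing$, and $\sigma$ is attained at least twice.} Apply Lemma \ref{oscillate}.

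\smallskip
\textit{Case 2: $\Sigma\neq\varnothing$, $\sigma$ is attained once, and $\theta=\log_\beta\sigma$ is irrational.} The conjugate of modulus $\sigma$ is real, so it equals $\sigma$. Thus $s_1(m)\sim\sigma^m$ and $L_1(m)=m\theta+O(1)$. Fix an integer $B\geq|\theta|+1$. For $n=\Tr(\beta^m)$ and $|k|\leq Bm$, let $z_k=s_1(m)-\beta^k$. When $m$ is large, $n+k\geq0$, and
\[
z_k\beta^n=n\beta^n-\beta^{n+m}-\beta^{n+k}
\]
is a definable function of $(m,k)$. Moreover, $\min_k|z_k|=\sigma^m(G_\beta(m\theta)+o(1))$. By \eqref{magnify}, Lemma \ref{torus} applies to $G_\beta$ and
\[
\kappa(m)=L_1(m)-\min_{|k|\leq Bm}\big(\ell(\|z_k\beta^n\|)-n\big).
\]

\smallskip
\textit{Case 3: neither of the above.} If $\Sigma=\varnothing$, then $\beta\in\Z$. Otherwise $\sigma=\beta^\theta$ is a conjugate of $\beta$, with $\theta$ rational. Conjugates have equal Weil height, so $\theta=-1$. Any further conjugate would have modulus below $1$, which is impossible because the norm of $\beta$ is a nonzero integer. Thus $\beta$ is either an integer or a quadratic unit with conjugate $\beta^{-1}$. Accordingly, put $a_j=\beta^j$ or $a_j=\beta^j+\beta^{-j}$. We show that the relation $a_j\mid m$ is definable for $j,m\geq1$. Write $k=a_j$, a definable function of $j$.

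If $\beta\in\Z$, then $n\beta^{n+k}=(n+k)\beta^{n+k}-\beta^{n+k+j}$ is a definable function of $(n,j)$. Now $k\mid m$ if and only if $\beta^k-1$ divides $\beta^m-1$, that is, if and only if some $n\in\N$ satisfies
\[
n\beta^{n+k}-n\beta^n=\beta^{n+m}-\beta^n.
\]

If $\beta$ is quadratic, conjugation extends $t\mapsto\beta^t$ definably to all $t\in\Z$. So
\[
n\beta^{n+2k}=(n+2k)\beta^{n+2k}-2\beta^{n+2k+j}-2\beta^{n+2k-j}
\]
is a definable function of $(n,j)$. The Lucas sequence $f_t=(\beta^t-\beta^{-t})/(\beta-\beta^{-1})$ is strictly increasing and satisfies $\gcd(f_k,f_m)=f_{\gcd(k,m)}$. Hence $k\mid m$ if and only if $f_k\mid f_m$, that is, if and only if some $n\in\N$ satisfies
\[
n\beta^{n+2k}-n\beta^n=\beta^{n+k+m}-\beta^{n+k-m}.
\]

In either situation, let $M_j=\operatorname{lcm}(a_1,\dots,a_j)$, with $M_0=1$. The function $\kappa(m)=\max\{j:M_j\mid m\}$ is definable on the positive integers, and it satisfies condition (1) of Proposition \ref{coding}. It satisfies (2) with $C=1$, provided that $M_j\neq M_{j-1}$ for large $j$. This is clear for $\beta\in\Z$. In the quadratic case, Carmichael's theorem \cite{Carmichael} says that for $t>12$, some prime divides $f_t$ but none of $f_1,\dots,f_{t-1}$. Since $f_{2i}=f_ia_i$ for all $i$, such a prime for $t=2j$ divides $a_j$ but not $M_{j-1}$.
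\end{proof}

\begin{proof}[Proof of Theorem D]
By Kronecker's theorem, $\alpha$ and $\mu$ each have a conjugate of modulus greater than $1$. Let $\ell$ be as in \eqref{log}.

The order of $I=\mu^\N$ by exponents is definable. Indeed, there is $B$ such that $\|\mu^m\|<\|\mu^n\|$ whenever $n-m>B$, and each of the relations $n-m=j$ with $|j|\leq B$ is definable on $I$. Apply Lemma \ref{oscillate} with $\Sigma$ the set of all embeddings and $L_c(n)=\ell(\Tr(c\mu^n))$. Since multiplication is not definable, only one conjugate of $\mu$ has maximal modulus. It is real, hence positive, so it is a Perron number. The same argument applies to $\alpha$. Conjugate numbers generate isomorphic rings, so we may assume that $\alpha$ and $\mu$ are themselves Perron numbers.

Let $\theta=\log\alpha/\log\mu$, and let $\delta_n$ be the distance from $\Tr(\alpha^n)$ to the definable set $\Tr(\mu^\N)$. Since $\Tr(\alpha^n)\sim\alpha^n$ and $\Tr(\mu^k)\sim\mu^k$, we have
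\[
\delta_n=\alpha^n\big(G_\mu(n\theta)+o(1)\big).
\]
If $\theta$ were irrational, Lemma \ref{torus} would apply to $\kappa(n)=n-\ell(\delta_n)$. So $\mu^p=\alpha^q$ for some $p,q\geq1$.

The ring $\Z[\alpha^q]$ lies in both $\Z[\alpha]$ and $\Z[\mu]$. So the identities $\mu^{pt+j}=\mu^j\alpha^{qt}$, for $0\leq j<p$, define the function $n\mapsto\mu^n$. If $\{(\mu^n,n\mu^n):n\in\N\}$ were definable, then $n\mapsto n\mu^n$ would be definable too, contrary to Lemma \ref{repeated}.
\end{proof}

\section{Two Extensions and a Diophantine Obstruction}

Sets of powers also generalize to monoids such as $\{2^m3^n\}$. These fit into the same classification.

\begin{cor}
Theorem A remains true if finitely many finitely generated submonoids of $(\Z_{>0},\cdot)$ are added to the structure, with their generators counted as simple roots.
\end{cor}
\begin{proof}
A monoid of rank one is cofinite in $b^\N$ for some integer $b>1$, so it may be replaced by the recurrence $b^n$. We may thus assume that some monoid $\Gamma$ has rank at least two, in which case (b) fails. If (a) holds, Theorem B gives undefinability as before.

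Suppose that (a) fails. The vectors of prime exponents of the elements of $\Gamma$ span a pointed cone with at least two extremal rays. The elements of $\Gamma$ on such a ray are those that lie outside $g\Gamma$ for every generator $g$ off the ray. They therefore form a definable monoid of rank one. So the structure defines $b_1^\N$ and $b_2^\N$ for multiplicatively independent $b_1,b_2$. Apply Theorem A with these two recurrences added.
\end{proof}

Next we allow arithmetic progressions. Given any recurrence, let $L$ be the union of the ranges of its pieces that are polynomials of degree at most one. This is a Presburger set, and it may conceal the other pieces. For each other piece $v$, put $N(v)=\{n:v_n\notin L\}$. Call $v$ \textit{hidden} if $N(v)$ is finite, \textit{visible} if $N(v)$ is syndetic, and \textit{thin} otherwise.

\begin{cor}
Let $u^1,\dots,u^r$ be arbitrary recurrences with no thin pieces. Then $(\Z,<,+,U_1,\dots,U_r)$ does not define multiplication if and only if the family of all visible pieces satisfies (a) or (b).

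A recurrence has no thin pieces if it is injective, or if all of its repeated roots are roots of unity.
\end{cor}

Injectivity covers every infinite orbit $\{A^nx\}$ of an integer matrix, and every graph $\{(n,u_n)\}$ of a recurrence.

\begin{proof}
Each $U_i$ is the union of a Presburger set and the ranges of its visible pieces. Our proof that (a) and (b) are sufficient did not use the hypothesis on progressions, so it applies to these pieces.

For necessity, repeat the proof of Theorem C with $V$ the union of the sets $\psi(v(N(v)))$ over the visible pieces $v$. This differs from $\psi(U\setminus L)$ by a finite set. If $v$ is a polynomial, then $N(v)$ is eventually periodic, by quantifier elimination for $\cZ$; so Lemma \ref{poly} still applies. Proposition \ref{orbit} needs only that $N(v)$ be syndetic. Thus the conclusions of Theorem C hold, with $D=1$, for each visible piece, and we finish as in Theorem A.

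For an injective recurrence, distinct pieces have disjoint ranges, so $N(v)=\N$. Finally, suppose that all repeated roots are roots of unity. By quantifier elimination, for large $n$, membership in $N(v)$ depends only on the residue of $n$ modulo some $q$ and on the signs of finitely many rational affine functions $t_n$ of $v_n$. If $t$ is polynomial, its sign is eventually constant. Otherwise
\[
t_n=\sigma^n\big(g(\theta^n)+O(e^{-\delta n})\big),
\]
where $\sigma$ is the largest modulus of a root of $t$, the tuple $\theta$ lists $\lambda/|\lambda|$ for the roots $\lambda$ of $v$, the function $g$ is continuous, and $\delta>0$. By Lemma \ref{growth}, for large $n$ the number $g(\theta^n)$ is nonzero and has the sign of $t_n$. So a pattern of residue and signs that occurs at a sufficiently large $n$ is an open condition on $(n\bmod q,\theta^n)$, and it recurs syndetically. Hence $N(v)$ is finite or syndetic.
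\end{proof}

Only thin pieces remain, and our last result shows what it would take to treat them. The \textit{irrationality exponent} $\omega(\theta)$ of an irrational number $\theta$ is the supremum of the $\eta$ for which $|\theta-a/q|<q^{-\eta}$ has infinitely many rational solutions.

\begin{prop}\label{obstruction}
Given an algebraic number $\zeta=e^{2\pi i\theta}$ with $\theta$ real and irrational, and a rational $\eta>2$, one can compute three recurrences whose ranges define multiplication over $\cZ$ if $\omega(\theta)>\eta$, and do not if $\omega(\theta)<\eta$.
\end{prop}

An effective criterion valid for all recurrences would therefore compute all these exponents to any precision. Despite recent progress on related exponents, for example in \cite{Chudnovsky}, we know of no way to do this.

\begin{proof}
Write $\eta-1=p/(2s)$ with positive integers $p,s$, so that $p>2s$. Let $F=\Q(\zeta+\zeta^{-1})\subseteq\R$, and let $H$ be the largest modulus of a conjugate of $\zeta$. Choose a Perron number $\beta$ generating $F$ such that $\beta\zeta^j$ is integral for $|j|\leq s$, and such that $|\beta'|H^s<\beta$ for every other conjugate $\beta'$. An integer multiple of a high power of a Pisot generator of $F$ will do. Then
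\[
u_n=\Tr_{F/\Q}\Big(\beta^n\big(n^p(2-\zeta^n-\zeta^{-n})^s-1\big)\Big)=\beta^n\big(n^p(2\sin\pi n\theta)^{2s}-1+o(1)\big)
\]
is an integer recurrence. Lemma \ref{growth}, applied to its pieces, gives $\log|u_n|\sim n\log\beta$. Our three ranges are
\[
\{(n,\Tr\beta^n):n\in\N\},\qquad U=\N\cup\{u_n:n\in\N\},\qquad U'=\N\cup\{u_n+n^2:n\in\N\},
\]
the last two being obtained by interleaving.

If $\omega(\theta)<\eta$, then $u_n>0$ for large $n$. So $U$ and $U'$ are Presburger sets, and Lemma \ref{caseb} shows that multiplication is not definable.

Suppose that $\omega(\theta)>\eta$, and fix $K$. There are reduced fractions $a/q$ with $q\to\infty$ and $|q\theta-a|=o(q^{1-\eta})$. For these we have $u_{kq}\sim-\beta^{kq}$ when $1\leq k\leq K$. If $q/2\leq n\leq(K+1)q$ and $q\nmid n$, then $|\sin\pi n\theta|\geq1/q$, and so $u_n>0$, once $q$ is large. Combining this with the growth of $|u_n|$, we see that for large $q$ the interval $[-\beta^{(K+1/2)q},-\beta^{3q/4}]$ meets $U$ and $U'$ exactly in the points $u_{kq}$ and $u_{kq}+k^2q^2$, respectively, with $1\leq k\leq K$.

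From $u_{kq}$ we recover $k^2q^2$ as its distance to $U'$. We recover $kq$ as the $n$ for which $\Tr\beta^n$ is nearest to $-u_{kq}$. So one formula with parameters defines the map $kq\mapsto k^2q^2$ for $0\leq k\leq K$. Now $kl=m$ is equivalent to
\[
(k+l)^2-k^2-l^2=(m+1)^2-m^2-1^2.
\]
We thus obtain, uniformly, a copy of $\{0,\dots,\lfloor K/2\rfloor\}$ with the graphs of addition and multiplication, in which $k$ is represented by $kq$.

In this copy, a bounded formula says that $y$ is a power of $2$ occurring in the binary expansion of $x$. With $\ell$ as in \eqref{log} for $\alpha=\beta$, we have $\ell(2^jq)-\ell(q)=j\log_\beta2+O(1)$ uniformly in $j$ and $q$. So for a large fixed integer $C$ and each $t\in\N$, there is $j(t)$, independent of $q$, with
\[
\big\lfloor\big(\ell(2^{j(t)}q)-\ell(q)\big)/C\big\rfloor=t.
\]
Given a finite $S\subseteq\N$, take $x=\sum_{t\in S}2^{j(t)}$ and $K$ sufficiently large. Then $S$ is the set of values $\lfloor(\ell(yq)-\ell(q))/C\rfloor$ as $y$ runs over the powers of $2$ occurring in $x$. So all finite subsets of $\N$ lie in one definable family, and Lemma \ref{squares} applies.
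\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J. Bell, A. Block Gorman, and C. Schulz, \emph{A dichotomy for $k$-automatic expansions of Presburger arithmetic}, arXiv:2508.04851.

\bibitem{Bes} A. B\`es, \emph{Undecidable extensions of B\"uchi arithmetic and Cobham--Sem\"enov theorem}, J. Symbolic Logic \textbf{62} (1997), 1280--1296.

\bibitem{Buchi} J. R. B\"uchi, \emph{Weak second-order arithmetic and finite automata}, Z. Math. Logik Grundlagen Math. \textbf{6} (1960), 66--92.

\bibitem{Carmichael} R. D. Carmichael, \emph{On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$}, Ann. of Math. (2) \textbf{15} (1913), 30--70.

\bibitem{Chevalley} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{Chudnovsky} G. V. Chudnovsky, \emph{Irrationality exponents of logarithmic numbers: values, quotients, and graded approximation}, arXiv:2610.28079.

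\bibitem{Cluckers} R. Cluckers, \emph{Presburger sets and $p$-minimal fields}, J. Symbolic Logic \textbf{68} (2003), 153--162.

\bibitem{CL} G. Conant and M. C. Laskowski, \emph{Weakly minimal groups with a new predicate}, J. Math. Log. \textbf{20} (2020); arXiv:1809.04940.

\bibitem{Evertse} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{FM} H. Friedman and C. Miller, \emph{Expansions of o-minimal structures by sparse sets}, Fund. Math. \textbf{167} (2001), 55--64.

\bibitem{HS} P. Hieronymi and C. Schulz, \emph{A strong version of Cobham's theorem}, Proceedings of the 54th ACM Symposium on Theory of Computing, 2022, 1172--1179.

\bibitem{HT} P. Hieronymi and M. Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267.

\bibitem{KNO} T. Karimov, J. Nieuwveld, and J. Ouaknine, \emph{Rich sequences and decidability of arithmetic theories}, arXiv:2609.20415.

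\bibitem{Laurent} M. Laurent, \emph{\'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires, II}, J. Number Theory \textbf{31} (1989), 24--53.

\bibitem{Lech} C. Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{Putnam} H. Putnam, \emph{Decidability and essential undecidability}, J. Symbolic Logic \textbf{22} (1957), 39--54.

\bibitem{Schulz} C. Schulz, \emph{Undefinability of multiplication in Presburger arithmetic with sets of powers}, J. Symbolic Logic; arXiv:2209.11858.

\bibitem{Semenov} A. L. Sem\"enov, \emph{Logical theories of one-place functions on the set of natural numbers}, Math. USSR-Izv. \textbf{22} (1984), 587--618.

\end{thebibliography}

\end{document}
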